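\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pone}{\mathbb{P}^1(\mathbb{C})}
\newcommand{\del}{\partial}
\numberwithin{equation}{section}

\title[Almost K\"ahler blow-ups without estimates]{Almost K\"ahler blow-ups of $4$-dimensional manifolds without estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,J,g,\omega)$ be a compact almost K\"ahler $4$-manifold and let $x\in M$. Hind, Sferruzza and Tomassini proved that if $J$ satisfies the {\em line condition} at $x$, then the almost complex blow-up of $M$ at $x$ is almost K\"ahler. We give a short proof which needs no estimates, and whose only analytic ingredient is the Hodge decomposition of one $2$-form on $M$. Using local foliations by pseudoholomorphic discs, we then show that the line condition can be dropped whenever the blow-up exists.
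\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Blowing up a point $x$ of a complex surface $M$ produces a surface $\tilde M_x$ and a holomorphic map $\pi:\tilde M_x\to M$ which contracts a projective line $E$ to $x$. If $M$ is compact with K\"ahler form $\omega$, then $\tilde M_x$ is K\"ahler too. Indeed, $\pi^*\omega$ is degenerate only in the directions tangent to $E$, so it is enough to add a small multiple of a closed $(1,1)$-form which is positive on $TE$. Such a form is obtained by applying $i\del\bar\del$ to a cut-off of $\log|z|^2$ (see e.g. \cite[Chapter 3]{V}).

Suppose now that $(M,J)$ is only almost complex. Then $J$ lifts to a Lipschitz structure on the blow-up, by a result of Usher \cite{U}, but a smooth lift need not exist (see \cite{DLZ2}, \cite[Theorem 2.12]{HST}). Hind, Sferruzza and Tomassini \cite{HST} showed that it does exist under their {\em line condition}, recalled in Definition \ref{def-line}. Even then the K\"ahler argument breaks down, since $dJdf$ is in general not of type $(1,1)$ when $J$ is not integrable. The conclusion nevertheless survives, by \cite[Theorem 4.1]{HST}. Our aim is a simple proof of this result, see Theorem \ref{main}.

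\begin{theorem*}[Hind--Sferruzza--Tomassini]
Let $(M,J,g,\omega)$ be a compact almost K\"ahler $4$-manifold, with $J$ satisfying the line condition at $x$. Then the almost complex blow-up $(\tilde M_x,\tilde J)$ carries an almost K\"ahler metric.
\end{theorem*}

The proof in \cite{HST} builds a positive closed form with small anti-invariant part, and removes that part by Hodge theory on $\tilde M_x$. Positivity has to survive this correction. This requires the order of vanishing of $\tilde J-i$ along $E$, a family of cut-off potentials with derivative bounds, an adapted basis of self-dual harmonic forms, and an estimate of Taubes \cite{T2} for the inverse of $d^+$.

None of these is needed if {\em the correction is made on $M$ rather than on $\tilde M_x$}. The line condition makes the projection $p$ from a neighbourhood of $E$ to $\Pone$ pseudoholomorphic, so $p^*\omega_{FS}$ is exactly of type $(1,1)$. Multiplying it by a cut-off function $\chi$ spoils closedness only away from $E$, and this can be repaired by an anti-self-dual form $\gamma$ on $M$. The size of $\gamma$ is irrelevant, because every form pulled back from $M$ restricts to zero on $E$. The almost K\"ahler form is
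$$
\tilde\omega=\pi^*\omega+\varepsilon\big((\chi\circ\pi)\,p^*\omega_{FS}+\pi^*\gamma\big),\qquad 0<\varepsilon\ll1 .
$$
The same argument, with a substitute for $p^*\omega_{FS}$, gives a stronger statement, see Theorem \ref{general}.

\begin{theorem*}
Every almost complex blow-up at a point of a compact almost K\"ahler $4$-manifold carries an almost K\"ahler metric.
\end{theorem*}

The individual ingredients are known. Lemma \ref{hodge} is a reformulation of a lemma of Dr\u{a}ghici, Li and Zhang \cite[Lemma 2.4]{DLZ}, which is also used in \cite{HST}; related corrections appear in the discussion of blow-ups in \cite{DLZ2}. The final positivity step is the one from the K\"ahler case. The idea of producing closed non-negative $(1,1)$-forms from families of pseudoholomorphic curves, used in Section \ref{sec-general}, comes from \cite{T2} (see also \cite{LZ}). We also mention the recent preprint \cite{O}, according to which every tamed almost complex structure on a closed $4$-manifold is almost K\"ahler. Since $\tilde J$ is easily seen to be tamed, this gives another route to both theorems, but one that passes through the solution of Donaldson's tamed-to-compatible conjecture. We make no use of it.

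Section \ref{sec-blowup} recalls the definitions and constructs the blow-up under the line condition. Section \ref{sec-example} gives an example in which the blow-up exists although the line condition fails. Section \ref{sec-main} proves the first theorem and depends only on Section \ref{sec-blowup}. Finally, Section \ref{sec-general} proves the second theorem.

\section{Almost complex blow-ups at a point and the line condition}\label{sec-blowup}
All objects are smooth and all forms are real. A $2$-form $\beta$ on an almost complex manifold is {\em of type $(1,1)$} if $\beta(J\cdot,J\cdot)=\beta$. This property is preserved under pull-back by pseudoholomorphic maps. We call $\beta$ {\em positive} on a $J$-invariant subspace if $\beta(v,Jv)>0$ for every $v\neq0$ in that subspace. An almost K\"ahler metric is the same thing as a closed $(1,1)$-form which is positive on every tangent space.

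Let $(M,J)$ be an almost complex $4$-manifold. Fix a chart identifying a neighbourhood of $x\in M$ with a ball $\mathcal U\subset\C^2$ centred at $x=0$, and set
$$
\mathcal B=\{(y,\ell)\in\mathcal U\times\Pone\ \vert\ y\in\ell\},\qquad \pi(y,\ell)=y,\qquad p(y,\ell)=\ell .
$$
Replacing $\mathcal U$ by $\mathcal B$ gives a manifold $\tilde M_x$ and a smooth proper map $\pi:\tilde M_x\to M$. We put $E=\pi^{-1}(x)$, and we identify $\tilde M_x\setminus E$ with $M\setminus\{x\}$ by means of $\pi$.

The manifold $\mathcal B$ is covered by the chart $(z,w)\mapsto((z,zw),[1:w])$ and by the chart obtained from it by exchanging the two coordinates of $\C^2$. In the first of these, $E=\{z=0\}$, $p(z,w)=w$ and
\begin{equation}\label{dpi}
d\pi_{(z,w)}(a,b)=a\,(1,w)+(0,zb).
\end{equation}
In particular,
\begin{equation}\label{kernel}
\ker d\pi=TE\ \text{ at the points of $E$},\qquad \ker d\pi=0\ \text{ elsewhere}.
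\end{equation}
The next two definitions are \cite[Definitions 2.5 and 2.4]{HST}.

\begin{definition}\label{def-blowup}
An {\em almost complex blow-up} of $(M,J)$ at $x$ is a manifold $\tilde M_x$ obtained as above from some chart, together with an almost complex structure $\tilde J$ for which $\pi$ is pseudoholomorphic.
\end{definition}

\begin{definition}\label{def-line}
The structure $J$ satisfies the {\em line condition at} $x$ if, in some chart as above and at each $y\in\mathcal U\setminus\{0\}$, it agrees with $i$ both on the line $\C y$ and on the quotient $\C^2/\C y$. In terms of the real endomorphism $A=J-i$, this reads
$$
A_y(\C y)=0,\qquad A_y(\C^2)\subset\C y .
$$
\end{definition}

When the line condition holds, we form $\tilde M_x$ in such a chart. The following is essentially \cite[Theorem 2.10]{HST}; we include the proof.

\begin{prop}\label{existence}
If $J$ satisfies the line condition at $x$, then the blow-up $(\tilde M_x,\tilde J)$ exists and $p:(\mathcal B,\tilde J)\to(\Pone,i)$ is pseudoholomorphic.
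\end{prop}
\begin{proof}
Off $E$ we must take $\tilde J=(d\pi)^{-1}J\,d\pi$. Let $y=(z,zw)$ with $z\neq0$, so that $\C y=\C(1,w)$. By \eqref{dpi} and the line condition,
$$
A_y\,d\pi(a,b)=A_y(0,zb)=c\,(1,w)=d\pi(c,0),
$$
where $c$ is the first component of $A_{(z,zw)}(0,zb)$. Since $d\pi$ commutes with $i$, we get
$$
\tilde J(a,b)=(ia+c,\ ib).
$$
The right-hand side is smooth across $z=0$, and it shows that $dp\circ\tilde J=i\,dp$. The second chart is symmetric. The two extensions agree, and satisfy $\tilde J^2=-\id$ and $d\pi\circ\tilde J=J\circ d\pi$, because all this is true on the dense set $\mathcal B\setminus E$.
\end{proof}

\section{An example}\label{sec-example}
This section shows that Theorem \ref{general} covers cases which Theorem \ref{main} does not; it is not used in the proofs. Let $M=\R^4/\mathbb Z^4$, with coordinates $z_1=s+it$, $z_2=u+iv$, and let $x=0$. Take a smooth $1$-periodic function $f(s)$ equal to $e^{-1/s^2}$ for small $s\neq0$, and define
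$$
J\del_s=\del_t,\qquad J\del_t=-\del_s,\qquad J\del_u=e^{f}\del_v,\qquad J\del_v=-e^{-f}\del_u .
$$
Then $ds\wedge dt+du\wedge dv$ is an almost K\"ahler form for $J$.

\begin{enumerate}
\item[a)] {\em The blow-up at $x$ exists.} In the chart $(z_1,z_2)$, the tensor $A=J-i$ vanishes to infinite order at $0$. So $A\circ\pi$ vanishes to infinite order along $E$, while $(d\pi)^{-1}$ has only a simple pole there. Hence $\tilde J=i+(d\pi)^{-1}A\,d\pi$ extends smoothly.

\item[b)] {\em The line condition at $x$ fails in every chart.} Otherwise Proposition \ref{existence} gives a pseudoholomorphic submersion $p$ from a small punctured neighbourhood of $x$ to $\Pone$, whose fibres are discs punctured at $x$. The Nijenhuis tensor
$$
N_J(X,Y)=[JX,JY]-[X,Y]-J[JX,Y]-J[X,JY]
$$
is natural under pseudoholomorphic maps, so $dp\circ N_J=0$. Now $N_J(\del_s,\del_u)=f'\del_u$, and $f'\neq0$ for small $s\neq0$. By continuity and $J$-invariance, $\ker dp$ is spanned by $\del_u,\del_v$ at every point. Thus $z_1$ is constant on each fibre, and the constant is $z_1(x)=0$. This is absurd, since the fibres fill the punctured neighbourhood.
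\end{enumerate}

\section{Almost K\"ahler blow-ups under the line condition}\label{sec-main}
\begin{theorem}\label{main}
Let $(M,J,g,\omega)$ be a compact almost K\"ahler $4$-manifold, with $J$ satisfying the line condition at $x$. Then the almost complex blow-up $(\tilde M_x,\tilde J)$ carries an almost K\"ahler metric.
\end{theorem}

We first recall two standard facts. Orient $M$ by $J$.

The first is that anti-self-dual $2$-forms are of type $(1,1)$. Indeed, in the coframe dual to an orthonormal frame $e_1$, $e_2=Je_1$, $e_3$, $e_4=Je_3$, they are spanned by the $J$-invariant forms $e^{12}-e^{34}$, $e^{13}+e^{24}$ and $e^{14}-e^{23}$.

The second is the Hodge decomposition \cite[Theorem 6.8]{W}: every smooth form on a compact oriented Riemannian manifold is the sum of a harmonic form, an exact form and a coexact form, all smooth.

\begin{lemma}[cf. {\cite[Lemma 2.4]{DLZ}}]\label{hodge}
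For every $2$-form $\psi$ on $M$ there is a $(1,1)$-form $\gamma$ on $M$ with $d\gamma=d\psi$.
\end{lemma}
\begin{proof}
By the Hodge decomposition, $\psi$ is the sum of a closed form and a form $*d\eta$, where $\eta$ is a $1$-form. Take $\gamma=*d\eta-d\eta$. Then $d\gamma=d\psi$ and $*\gamma=-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma=p^*\omega_{FS}$, where $\omega_{FS}$ is the Fubini--Study form. The map $p$ is pseudoholomorphic by Proposition \ref{existence}, and it restricts to a diffeomorphism $E\to\Pone$. Hence
\begin{equation}\label{sigma}
\text{$\sigma$ is a closed $(1,1)$-form on a neighbourhood of $E$, positive on $TE$.}
\end{equation}

Choose a coordinate ball $U$ centred at $x$ such that $\sigma$ is defined on $\pi^{-1}(U)$, and a function $\chi\in\mathcal C_c^\infty(U)$ equal to $1$ near $x$. Since $H^2(U\setminus\{x\};\R)=H^2(S^3;\R)=0$, we can write $\sigma=d\alpha$ on $U\setminus\{x\}$. The form $d\chi\wedge\alpha$ has compact support in $U\setminus\{x\}$, so it extends by zero to a smooth $2$-form {\em on $M$}. By Lemma \ref{hodge}, there is a $(1,1)$-form $\gamma$ on $M$ with
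$$
d\gamma=d(d\chi\wedge\alpha)=-d\chi\wedge\sigma .
$$
Consequently
$$
\tau:=(\chi\circ\pi)\,\sigma+\pi^*\gamma
$$
is a smooth closed form on $\tilde M_x$. It is of type $(1,1)$ because $\pi$ is pseudoholomorphic. Since $\pi$ is constant on $E$, we have $\tau=\sigma$ on $TE$, so $\tau$ is positive on $TE$.

It remains to check that the closed $(1,1)$-form $\tilde\omega=\pi^*\omega+\varepsilon\tau$ is positive for small $\varepsilon>0$. On the unit sphere bundle $S$ of any Riemannian metric on $\tilde M_x$, we have $\tilde\omega(v,\tilde Jv)=Q_0(v)+\varepsilon Q_1(v)$, where
$$
Q_0(v)=|d\pi(v)|_g^2\geq0,\qquad Q_1(v)=\tau(v,\tilde Jv).
$$
By \eqref{kernel}, $Q_0$ vanishes only on $S\cap TE$, and there $Q_1>0$. So there is $\delta>0$ such that $Q_0\geq\delta$ on the compact set $\{Q_1\leq0\}\subset S$. Therefore $Q_0+\varepsilon Q_1>0$ on all of $S$ whenever $0<\varepsilon<\delta/\max_S|Q_1|$.
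\end{proof}

\section{Almost K\"ahler blow-ups without the line condition}\label{sec-general}
\begin{theorem}\label{general}
Let $(M,J,g,\omega)$ be a compact almost K\"ahler $4$-manifold and let $(\tilde M_x,\tilde J)$ be any almost complex blow-up of it at a point $x$, in the sense of Definition \ref{def-blowup}. Then $(\tilde M_x,\tilde J)$ carries an almost K\"ahler metric.
\end{theorem}

In Section \ref{sec-main} the line condition served only to produce a form satisfying \eqref{sigma}. To find such a form in general, we quote the local existence of foliations by pseudoholomorphic discs, from \cite[Section 5(d), Lemma 5.4]{T1}; see also \cite[Section 2]{Z}.

\begin{lemma}[Taubes]\label{discs}
Let $(X,J)$ be an almost complex $4$-manifold, $y\in X$, and $\ell\subset T_yX$ a complex line. There is a smooth submersion $q$ from a neighbourhood of $y$ to $\R^2$ such that $\ker dq$ is $J$-invariant at every point and $\ker dq_y\cap\ell=0$.
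\end{lemma}

In the references the foliation is given as a diffeomorphism from a bidisc onto a neighbourhood of $y$, taking horizontal discs to pseudoholomorphic discs whose direction at $y$ is as close as we wish to a prescribed complex line. The map $q$ is the second component of its inverse.

\begin{lemma}\label{local}
Let $C$ be a closed embedded surface with $J$-invariant tangent planes in an almost complex $4$-manifold $(X,J)$. Then some neighbourhood of $C$ carries a closed $(1,1)$-form which is positive on $TC$.
\end{lemma}
\begin{proof}
Fix $y\in C$ and take $q$ as in Lemma \ref{discs}, with $\ell=T_yC$. Together with two local defining functions for $C$, the map $q$ identifies a neighbourhood of $y$ with a product of open discs $D\times D'$. In these coordinates $y=(0,0)$, the map $q$ is the projection to $D$, and $C$ is $D\times\{0\}$. Give $D$ the complex orientation of $C$, and choose a $2$-form $\theta\geq0$ on $D$, nonzero at $0$, with compact support $K$.

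The form $q^*\theta$ is closed. At each point it is pulled back from the complex line $TX/\ker dq$, and every $2$-form on a complex line is of type $(1,1)$. So $q^*\theta$ is of type $(1,1)$.

Let $D''\Subset D'$ be a smaller concentric disc. Define $\sigma_y$ to be $q^*\theta$ on $D\times D''$, and $0$ outside the compact set $K\times\overline{D''}$. The two definitions agree on the overlap, and give a smooth closed $(1,1)$-form on $X\setminus(K\times\del D'')$, which is a neighbourhood of $C$. Moreover $\sigma_y(v,Jv)\geq0$ for all $v\in TC$, and $\sigma_y$ is positive on $TC$ near $y$. By compactness of $C$, a finite sum of the forms $\sigma_y$ is positive on all of $TC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{kernel}, $TE$ is the kernel of the differential of a pseudoholomorphic map, so it is $\tilde J$-invariant. Lemma \ref{local}, with $C=E$, gives a form $\sigma$ satisfying \eqref{sigma}. From that point on, the proof of Theorem \ref{main} applies word for word.
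\end{proof}

\end{document}
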